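# Counting chordal graphs of every tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellví, Drmota, Noy and Requilé counted labelled $k$-connected chordal graphs on $n$ vertices with tree-width at most $t$, for fixed $t$ and $k$. We determine this number asymptotically for arbitrary $t=t(n)$ and $k=k(n)$. Their formula holds uniformly for $t=o(\sqrt n)$. This range is sharp, because an oscillating theta factor appears at $t\asymp\sqrt n$. For larger $t$ we give an explicit formula and describe the typical graph. For fixed $k$, we show that the growth constant is asymptotic to $2^t/(t\ln 2)$, which solves a problem they posed, and that the random graph becomes split at $t=(1-\log_3 2)n$.

## 1. Introduction

A graph is *$k$-connected* if it has at least $k$ vertices and cannot be disconnected by deleting fewer than $k$ vertices. For $k=0$ this is no restriction. For $0\le k\le t<n$, let $g(n,t,k)$ be the number of $k$-connected chordal graphs on $[n]$ with tree-width at most $t$, or equivalently with clique number at most $t+1$. Let $h(n,t,k)$ count those with tree-width exactly $t$.

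### Previous results

Building on Wormald [10], Castellví, Drmota, Noy and Requilé [3, Theorem 1.1] proved that for **fixed** $t\ge1$ and $0\le k\le t$ there are constants $c_{t,k}>0$ and $\gamma_{t,k}>1$ such that
$$g(n,t,k)=c_{t,k}\,n^{-5/2}\gamma_{t,k}^n\,n!\,\bigl(1+O_{t,k}(1/n)\bigr).\tag{1}$$
They computed $\gamma_{t,k}$ numerically for $t\le7$. They observed that $\Omega(t)\le\gamma_{t,1}\le O(t2^t)$ and posed the problem of narrowing this gap. Castellví and Stufler [4] obtained scaling and local limits, again for fixed $t$. Hébert-Johnson, Lokshtanov and Vigoda [7] gave a polynomial-time exact counting algorithm.

Two extreme cases are classical. For $k=t$ the graphs are the $t$-trees, and [1, 9]
$$g(n,t,t)=\binom nt\bigl(t(n-t)+1\bigr)^{n-t-2}.\tag{2}$$
With no bound on the tree-width, Bender, Richmond and Wormald [2] proved that almost all chordal graphs are *split*: their vertices can be partitioned into a clique and an independent set. To my knowledge, no asymptotic formula with $t\to\infty$ was known beyond what these two cases give.

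### New results

Binomial coefficients with negative lower index are zero. Put
$$D_i=\sum_{j\ge k-1}\binom ij,\qquad D=D_t,\qquad \ell=\ln D,\qquad \nu=n-t,$$
$$N=\sum_{i=k}^{t-1}\binom t{i-1}=D-t-1,\qquad N_0=\sum_{i=k}^{t-1}\binom ti .$$
Note that $t+1\le D\le2^t$. Define $L\ge0$ by
$$Le^L=N/(et).$$
For $b>0$ let
$$\Theta(a,b)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2b}\cos(2\pi ja)=\frac1{\sqrt{2\pi b}}\sum_{m\in\mathbb Z}e^{-(m-a)^2/(2b)}.$$
The second equality is Poisson summation. In the statements below $t\ge1$, and $c_{t,k},\gamma_{t,k}$ are the constants in (1).

**Theorem 1.** (a) *Fix $\Lambda\ge1$. Uniformly over all $0\le k\le t<n$ with $\ell^2\le\Lambda\nu$,*
$$g(n,t,k)=c_{t,k}\,\nu^{-5/2}\gamma_{t,k}^n\,n!\,\bigl(1+O(\ell/\nu+e^{-\nu/\ell^2})\bigr).$$
*In particular, for all $0\le k\le t\le\sqrt n$, with an absolute implied constant,*
$$g(n,t,k)=c_{t,k}\,n^{-5/2}\gamma_{t,k}^n\,n!\,\bigl(1+O(t/n+e^{-n/t^2})\bigr).$$

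(b) *If $k<t$, $t\to\infty$ and $\nu/L^2\to b\in(0,\infty)$, then*
$$g(n,t,k)\sim c_{t,k}\,\nu^{-5/2}\gamma_{t,k}^n\,n!\ \Theta\Bigl(\frac{\nu-LN_0/N}{L+1},\,b\Bigr).$$

Thus the main term in (1) is correct whenever $t=o(\sqrt n)$. This range cannot be enlarged to $t\le\epsilon\sqrt n$ for any $\epsilon>0$. Indeed, fix $k$, so that $L\sim t\ln2$. Choose $n\ge t^2/\epsilon^2$ with $n=t^2/\epsilon^2+O(t)$ so that the first argument of $\Theta$ is within $1/L$ of an integer. The extra factor then tends to $\Theta(0,(\epsilon\ln2)^{-2})>1$.

**Theorem 2.** *As $t\to\infty$, uniformly in $0\le k<t$,*
$$\gamma_{t,k}=\frac{N}{L+O(D^{-1/5})},\qquad c_{t,k}=\frac{(L+1)^{3/2}\,e^{LN_0/N+1/t}}{\sqrt{2\pi}\;t^2\,t!\;\gamma_{t,k}^{\,t}}\bigl(1+O(D^{-1/5})\bigr).$$
*In particular, for fixed $k$,*
$$\gamma_{t,k}=\frac{2^t}{t\ln2-2\ln t-1-\ln\ln2+o(1)}.$$

A *crowned $t$-tree* is obtained from a $t$-tree with at least $t+1$ vertices, its *core*, by adding pairwise nonadjacent vertices. Each added vertex is joined to a clique of the core of size at most $t-1$. Such a graph is chordal and has tree-width $t$. It is $k$-connected exactly when every added vertex has degree at least $k$.

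The core is determined by the graph, since it is the union of the $(t+1)$-cliques. A core on $t+m$ vertices has $m$ cliques of size $t+1$, and $N_0+mN$ cliques with size in $[k,t-1]$. By (2), the number of $k$-connected crowned $t$-trees on $[n]$ is therefore $\hat h(n,t,k)=\sum_{m=1}^{\nu}\hat h_m$, where (with $0^0=1$)
$$\hat h_m=\hat h_m(n,t,k)=\frac{n!}{t!}\,\frac{(tm+1)^{m-2}}{m!}\,\frac{(N_0+mN)^{\nu-m}}{(\nu-m)!}.\tag{3}$$

**Theorem 3.** (a) *Among the graphs counted by $h(n,t,k)$, the proportion that are not crowned $t$-trees is $O(\nu^2D^{-1/5})$, uniformly in $0\le k\le t<n$.*

(b) *If $n\to\infty$ and $\nu=o(D^{1/10})$, then*
$$g(n,t,k)\sim\sum_{s=\max(k,1)}^t\hat h(n,s,k).$$

**Together, Theorems 1 and 3 cover all $t(n)$ and $k(n)$.** Let $n\to\infty$. If $\nu\ge\ell^3$, then $\nu/\ell^2\to\infty$ and Theorem 1(a) applies. If $\nu<\ell^3$, then $D\to\infty$ and Theorem 3(b) applies.

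For linear $t$ there is an infinite sequence of phase transitions, at the densities
$$\alpha_m=\ln\frac{m+2}{m+1}\Big/\ln\frac{2m+4}{m+1}\quad(m\ge1),\qquad \alpha_1=1-\log_32=0.369\ldots$$

**Corollary 4.** *Fix $k$ and let $t/n\to\alpha\in(0,1]\setminus\{\alpha_1,\alpha_2,\dots\}$. Let $m$ be the least index with $\alpha_m<\alpha$. With high probability, a uniformly random graph counted by $g(n,t,k)$ has exactly $m$ maximum cliques. The probability that it is split tends to $1$ if $\alpha>\alpha_1$, and to $0$ otherwise. If $\alpha<1/2$, then*
$$g(n,t,k)\sim\frac{n!\,(tm+1)^{m-2}}{t!\,m!\,(n-t-m)!}\bigl((m+1)2^t\bigr)^{n-t-m}.$$

### Method

The system in [3, 10] uses $t$ variables and iterated integrals. We replace it by a system with no integrals, whose only variables mark vertices and $(t+1)$-cliques (Section 2). For large $t$, this system is a small perturbation of the one for crowned $t$-trees (Section 3). Sections 4 and 5 extract coefficients by Lagrange inversion and saddle-point estimates for large powers, in the manner of [6, Chapter VIII].

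We use (1) only for bounded $t$ and to identify the constants. We also use (2) and Dirac's theorem [5] that a noncomplete chordal graph has two nonadjacent simplicial vertices. A vertex is *simplicial* if its neighbourhood is a clique.

## 2. An exact formula

Suppose $G=G_1\cup G_2$, where $G_1\cap G_2$ is a clique $S$ with $|S|\ge k$. Then $G$ is chordal and $k$-connected if and only if both $G_1$ and $G_2$ are. Indeed, an induced cycle of length at least four lies within one $G_j$. Also, after deleting fewer than $k$ vertices, each of the three graphs is connected exactly when all its vertices can reach the remainder of $S$. We call this the *gluing property*.

Call $G$ *full* over a clique $S$ if $G-S$ is nonempty and connected and every vertex of $S$ has a neighbour outside $S$. The next lemma is a rooted version of the known fact that the clique complex of a connected chordal graph has Euler characteristic $1$ (see [8]).

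**Lemma 5.** *If a chordal graph $G$ is full over $S$, then $\sum_Q(-1)^{|Q|-1}=1$, where $Q$ ranges over the nonempty subsets of $V(G)\setminus S$ such that $S\cup Q$ is a clique.*

*Proof.* This is clear if $G$ is complete. Otherwise Dirac's theorem gives a simplicial vertex $v\notin S$. Since $G$ is full and not complete, $G-S$ has at least two vertices, so $v$ has a neighbour $w\notin S$. Every other neighbour of $v$ is adjacent to $w$, so $G-v$ is full over $S$. The sets $Q$ containing $v$ cancel in pairs, by adding or removing $w$. Now apply induction to $G-v$. ∎

Fix $0\le k\le t$. As in [10], we root graphs at cliques. For $k\le i\le t+1$, fix a set $S$ of $i$ distinguishable root vertices. Consider the $k$-connected chordal graphs of clique number at most $t+1$ in which $S$ is a clique. Let $F_i(x,u)$ be their generating function. It is exponential in $x$, which marks the vertices outside $S$, while $u$ marks the $(t+1)$-cliques other than $S$.

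Let $A_i(x,u)$ count those that are full over $S$. Lemma 5 shows that $A_{t+1}=0$. Put
$$z_i=xF_{i+1}/F_i\quad(k\le i<t),\qquad z_t=uxF_{t+1}/F_t .$$

**Proposition 6.** *We have $F_i=\exp\bigl(\sum_{j=k}^i\binom ijA_j\bigr)$. For $k\le i\le t$,*
$$z_i=x\,u^{\mathbf 1_{i=t}}\exp\Bigl(\sum_{j=k}^{i+1}\binom i{j-1}A_j\Bigr),\qquad A_i=\sum_{q=1}^{t+1-i}\frac{(-1)^{q-1}}{q!}\,z_iz_{i+1}\cdots z_{i+q-1}.\tag{4}$$

*Proof.* The neighbourhood of a component $C$ of $G-S$ is a set $S_C\subseteq S$. It either equals $S$ or separates $G$, so $|S_C|\ge k$. By the gluing property, $G$ is equivalent to an arbitrary set of pieces $G[C\cup S_C]$, each counted by $A_{|S_C|}$. This proves the formula for $F_i$. Pascal's rule then gives the formula for $z_i$.

Now count the pairs $(G,Q)$, where $G$ is counted by $A_i$ and $Q$ is as in Lemma 5 with $|Q|=q$. Root $G$ at $S\cup Q$. Fullness over $S$ says exactly that no component of $G-(S\cup Q)$ has its neighbourhood inside $S$. So the pairs have generating function $x^qF_{i+q}/(q!\,F_i)$, multiplied by $u$ if $i+q=t+1$. This equals $z_i\cdots z_{i+q-1}/q!$. Lemma 5 completes the proof. ∎

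For example, take $t=2$ and $k=u=1$. With $a=A_2$, the system reduces to $x=a\exp(-2a-a(1-a/2)e^{-a})$. The maximum of the right side is $0.14665\ldots$, in agreement with the value of $1/\gamma_{2,1}$ in [3].

**Lemma 7.** *For $0\le k\le s\le t<n$,*
$$h(n,s,k)\le e^2\frac{n!}{(s+1)!}(eD_s)^{n-s-1},\qquad g(n,t,k)\ge2^{(s-k)(n-s)}.$$

*Proof.* For the first bound take $t=s$ and $u=1$, and write $\preceq$ for coefficientwise inequality. By Lemma 5, every full graph has at least one admissible set $Q$ of size one. Hence $A_i\preceq z_i$.

Induction on the degree in (4) gives $A_i\preceq T$, where $T=xe^{DT}$. Since $\sum_{j\ge k}\binom{t+1}j\le2D$, we get $F_{t+1}\preceq e^{2DT}$. The last series equals $e^2$ at $x=1/(eD)$. Finally,
$$h(n,t,k)\le\frac{n!}{(t+1)!}[x^{n-t-1}]F_{t+1}.$$

For the second bound, fix an $s$-clique and $k$ of its vertices. Join each remaining vertex to an arbitrary subset of the clique containing those $k$ vertices. ∎

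Now let $t\ge1$. We treat $tA_t=tz_t$ as an independent variable $y$. Put $a_t=\zeta_t=y/t$. For $k\le i<t$, define power series in $x,y$ by
$$\zeta_i=xe^{b_i},\qquad b_i=\sum_{j=k}^{i+1}\binom i{j-1}a_j,\qquad a_i=\sum_{q=1}^{t+1-i}\frac{(-1)^{q-1}}{q!}\zeta_i\cdots\zeta_{i+q-1}.\tag{5}$$
The solution exists and is unique, since each pass of the iteration $\zeta\mapsto a\mapsto b\mapsto\zeta$ determines one more power of $x$. Set
$$B=\sum_{i=k}^{t-1}\binom t{i-1}a_i,\qquad B_0=\sum_{i=k}^{t-1}\binom tia_i,$$
$$\phi=\frac{tx}y\,e^{y+B},\qquad K=y\,\frac{\partial}{\partial y}\bigl(ye^{y/t+B_0}\bigr),\qquad Z=\frac{n!}{t\,(t+1)!}.$$
Let $h_m$ be the number of graphs counted by $h(n,t,k)$ that have exactly $m$ cliques of size $t+1$.

**Proposition 8.** *For $m\ge1$,*
$$h_m=\frac Z{m^2}\,[x^\nu y^0]\,K\phi^m.\tag{6}$$

*Proof.* Let $Y=tz_t(x,u)$. Uniqueness gives $A_i=a_i(x,Y)$. The equation for $z_t$ in (4) becomes $Y=utx\,e^{Y+B(x,Y)}$. Distinguishing a $(t+1)$-clique gives
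$$\sum_{n,m}m\,h_m\frac{x^nu^m}{n!}=\frac{ux^{t+1}F_{t+1}}{(t+1)!}=\frac{x^tz_tF_t}{(t+1)!}=\frac{x^t\,Ye^{Y/t+B_0(x,Y)}}{t\,(t+1)!}.$$
Lagrange inversion in $u$ yields (6). ∎

Let $\hat\phi$ and $\hat K$ be obtained by replacing $B$ with $Nx$ and $B_0$ with $N_0x$. We have
$$[y^{m-1}]\,(1+y/t)\,e^{(m+1/t)y}=\frac{m(t+1)}{t}\,\frac{(m+1/t)^{m-2}}{(m-1)!}.$$
Comparison with (3) therefore gives
$$\hat h_m=\frac Z{m^2}\,[x^\nu y^0]\,\hat K\hat\phi^m.\tag{7}$$

## 3. A uniform perturbation estimate

In this section $k<t$ and $t$ is sufficiently large. All estimates are uniform in $k$. Put
$$R=\frac{3\ell}{2N},\qquad\eta=D^{-1/5}.$$
Since $N\ge\binom t2$, we have $t=O(D^{1/2})$. Consequently
$$RD=\tfrac32\ell+o(1),\qquad(\tfrac12-o(1))\ell\le L\le\ell.$$
Also $N_0\le N+t$, and Pascal's rule gives $D_{i+1}\ge2D_i$.

Let $p=\min(t,t-k+1)\ge2$, and let $\mathcal S$ be the family of subsets of $[t]$ of size at most $p$. Then $D=|\mathcal S|\ge2^p$. Moreover, $D_i$ is the number of members of $\mathcal S$ containing a given $(t-i)$-set. Thus $tD_{t-1}/D$ is the mean size of a member, and
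$$1/t\le D_{t-1}/D\le p/t.\tag{8}$$

We also claim that
$$\sum_{i=k}^{t-1}\binom{t+1}iD_i\le D^{8/5}.\tag{9}$$
By double counting, the left side is at most
$$t\sum_{i=k}^{t-1}\binom tiD_i\le t\sum_{S\in\mathcal S}2^{|S|}\le t\min(3^t,2^pD).$$
If $p\ge t/2$, then $D\ge2^{t-1}$, and (9) follows from $3<2^{8/5}$. If $2\le p\le t/2$, then (9) follows from $t2^p\le\binom tp^{3/5}$. This last inequality holds at $p=2$ and at $p=\lfloor t/2\rfloor$, hence in between by log-concavity.

For $f=\sum f_{ij}x^iy^j$ define the submultiplicative norm $\|f\|=\sum|f_{ij}|R^i2^j$.

**Lemma 9.** $\displaystyle\sum_{i=k}^{t-1}\binom{t+1}i\|a_i-x\|\le\eta.$

*Proof.* If $t\ge\ell^3$, put $i_*=t-1$. Otherwise put $i_*=t-1-\lceil\log_2(2\ell)\rceil$. In both cases,
$$RD_j\le1\ \text{ for }k\le j\le\min(i_*+1,t-1),\qquad\sum_{i_*<i<t}\binom{t+1}i\le D^{o(1)}.\tag{10}$$
In the first case, (8) gives $RD_{t-1}=O(\ell^2/t)$, and the sum is empty. In the second case, $D_j\le2^{j-t}D$ gives the first assertion, and the sum is at most $\exp(O(\ln^2\ell))$.

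Run the iteration for (5), starting from $\zeta_i=x$ for $i<t$. We show that it preserves the bounds
$$\|\zeta_i\|\le Re^{RD_i+1}\quad(k\le i<t),\qquad\|\zeta_i-x\|\le30e^2R^2D_i\quad(k\le i\le i_*).\tag{11}$$

Assume (11). Since $D_i\le D/2$ for $i<t$, we have $\|\zeta_i\|\le D^{-1/4+o(1)}\le1$. Also $\|\zeta_t\|=2/t\le1$. As $\sum_{q\ge2}1/q!<1$, it follows for $i<t$ that
$$\|a_i-\zeta_i\|\le\|\zeta_i\|\,\|\zeta_{i+1}\|,\qquad\|a_i\|\le2\|\zeta_i\|.$$

For $i\le i_*$, (10) and (11) give
$$\|\zeta_i\|\le e^2R,\qquad\|\zeta_{i+1}\|\le e^2RD_i.$$
When $i+1=t$, the second inequality follows instead from (8). Hence, for $i\le i_*$,
$$\|a_i-x\|=O(R^2D_i),\qquad\|b_i\|\le4e^2RD_i\le30RD_i.$$

For $i_*<i<t$ we use $\|a_i-x\|\le D^{-1/4+o(1)}$. By (9) and (10),
$$\sum_{i=k}^{t-1}\binom{t+1}i\|a_i-x\|\le O(R^2D^{8/5})+D^{-1/4+o(1)}\le\eta.\tag{12}$$

Since $\binom i{j-1}\le\binom{t+1}j$, it follows that
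$$\|b_i\|\le RD_i+\eta+2/t\le RD_i+1\qquad(k\le i<t).$$
So the next iterate $xe^{b_i}$ satisfies the first bound in (11). For $i\le i_*$ we have $\|b_i\|\le2$, and therefore
$$\|xe^{b_i}-x\|\le R\|b_i\|e^{\|b_i\|}\le30e^2R^2D_i.$$
This is the second bound in (11).

Thus (12) holds for every iterate. Each coefficient eventually stabilises, so (12) holds for the solution. ∎

By Lemma 9 and Cauchy's estimate for $\partial B_0/\partial y$, on the polydisc $|x|\le R$, $|y|\le3/2$ we have
$$\phi=\hat\phi\,e^{\varepsilon},\qquad K=\hat K\,e^{\varepsilon_1},\qquad\varepsilon,\varepsilon_1=O(\eta).\tag{13}$$
Here $\varepsilon$ and $\varepsilon_1$ are analytic in the interior and real at real points, and
$$\hat\phi=\frac{tx}y\,e^{y+Nx},\qquad\hat K=y\,(1+y/t)\,e^{y/t+N_0x}.$$

## 4. Proof of Theorems 1 and 2

For bounded $t$, Theorem 1(a) follows from (1). For $k=t$, (2) and Stirling's formula give, uniformly in $t$,
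$$g(n,t,t)=\frac{n!\,e^{1/t}(et)^\nu}{\sqrt{2\pi}\,t^2\,t!\,\nu^{5/2}}\bigl(1+O(1/\nu)\bigr).$$

So assume that $k<t$, that $\ell^2\le\Lambda\nu$, and that $t$ is large in terms of $\Lambda$. In this section the positive constants $c,C$ and all implied constants depend only on $\Lambda$.

### 4.1. The saddle point

Write $x=(L/N)e^w$ and $y=e^v$. Since $L\le\ell$, (13) applies when $\Re w,\Re v<\ln(3/2)$. By Cauchy's estimates, all derivatives of $\varepsilon$ and $\varepsilon_1$ of bounded order in $w,v$ are $O(\eta)$ when $\Re w,\Re v\le1/4$.

The definition of $L$ gives $\phi=e^f$, where
$$f(w,v)=w+L(e^w-1)+(e^v-1-v)+\varepsilon.$$
Fix a real $w$ with $|w|\le1/8$. The function $f_v=e^v-1+\varepsilon_v$ is strictly increasing on $|v|\le1/8$. It has a unique zero $v(w)=O(\eta)$ there, which is continuous in $w$. By the intermediate value theorem,
$$f(w,v(w))=w+L(e^w-1)+O(\eta)$$
vanishes at some $w=O(\eta/L)$.

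We have found a positive point $(x,y)=(\rho,\tau)$, independent of $n$, at which $f=f_v=0$. Let $\mu$ be the value of $f_w$ there, and let $\mu_0=N_0\rho$. Then
$$N\rho=L+O(\eta),\qquad\tau=1+O(\eta),\qquad\mu=L+1+O(\eta),\qquad\mu_0=O(L).\tag{14}$$

Now put $x=\rho e^{\mathrm i\theta}$ and $y=\tau e^{\mathrm i\psi}$, where $\psi\in[-\pi,\pi]$, $|\Re\theta|\le\pi$ and $|\Im\theta|\le1/8$. Then
$$\phi=e^{\mathrm i\mu\theta+\lambda},\qquad K=K(\rho,\tau)\,e^{\mathrm i\mu_0\theta+\kappa},$$
where
$$\lambda=N\rho\,(e^{\mathrm i\theta}-1-\mathrm i\theta)+\tau(e^{\mathrm i\psi}-1-\mathrm i\psi)+\tilde\varepsilon,\qquad\kappa=\mu_0(e^{\mathrm i\theta}-1-\mathrm i\theta)+\kappa_1.$$
Here $\tilde\varepsilon$ is $\varepsilon$ minus its first-order Taylor polynomial in $(\theta,\psi)$, so $\tilde\varepsilon=O(\eta(|\theta|^2+\psi^2))$. The function $\kappa_1$ vanishes at the origin and has bounded first and second derivatives.

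In this range $\Re(e^{\mathrm i\theta}-1-\mathrm i\theta)\le(\Im\theta)^2-c(\Re\theta)^2$. Hence
$$\Re\lambda\le2L(\Im\theta)^2-c\bigl(L(\Re\theta)^2+\psi^2\bigr),\qquad\Re\kappa\le C+CL(\Im\theta)^2.\tag{15}$$

The quadratic Taylor term of $\lambda$ is $-\frac12Q(\sqrt L\,\theta,\psi)$, where
$$Q(\alpha,\beta)=q_{11}\alpha^2+2q_{12}\alpha\beta+q_{22}\beta^2$$
is real, with $q_{11},q_{22}=1+O(\eta)$ and $q_{12}=O(\eta)$. Put $\Delta=q_{11}q_{22}-q_{12}^2$.

### 4.2. A local estimate

Define
$$m_0=\frac{\nu-\mu_0}\mu,\qquad\delta=m_0^{-1/2},\qquad\sigma^2=\frac{\Delta\, m_0L}{q_{22}\,\mu^2},\qquad\xi=\xi_m=\frac{\delta\mu(m-m_0)}{\sqrt L}.$$
Then $\delta^2\sim L/\nu=o(1)$ and $\sigma^2\sim\nu/L^2\ge1/\Lambda$. Also
$$m/m_0=1+\delta\xi\sqrt L/\mu.\tag{16}$$

Apply Cauchy's formula to (6), with $\theta=\delta\alpha/\sqrt L$ and $\psi=\delta\beta$. This gives
$$h_m=\frac{ZK(\rho,\tau)\rho^{-\nu}}{4\pi^2m_0^3\sqrt L}\,I_m,\qquad I_m=\Bigl(\frac{m_0}m\Bigr)^2\iint e^{\mathrm i\xi\alpha+m\lambda+\kappa}\,d\alpha\,d\beta.\tag{17}$$
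Here $\beta$ runs over $[-\pi/\delta,\pi/\delta]$, and $\alpha$ runs over a horizontal segment $|\Re\alpha|\le\pi\sqrt L/\delta$. We choose the radius of the $x$-circle so that $\Im\alpha=1$ if $\xi\ge0$, and $\Im\alpha=-1$ otherwise. Set $I_m=0$ for $m\le0$.

**Lemma 10.** *There is an odd polynomial $P$, independent of $m$, of degree at most $3$ and with bounded coefficients, such that for all $m\in\mathbb Z$,*
$$I_m=\frac{2\pi}{\sqrt\Delta}\,e^{-(m-m_0)^2/(2\sigma^2)}\bigl(1+\delta P(\xi)\bigr)+O\bigl(\delta^2e^{-|\xi|/4}\bigr).$$

*Proof.* Note that $(m-m_0)^2/\sigma^2=q_{22}\xi^2/\Delta$. For $m\ge1$, (15) and (16) bound the modulus of the integrand by
$$C\exp\Bigl(-\frac{|\xi|}2-c\,\frac m{m_0}\bigl((\Re\alpha)^2+\beta^2\bigr)\Bigr).\tag{18}$$

First suppose $|\xi|>\delta^{-1/10}$. This case includes all $m\le0$. For $m\ge1$, (18) gives
$$|I_m|\le C(m_0/m)^3e^{-|\xi|/2}\le C\delta^{-6}e^{-|\xi|/2}.$$
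So both $I_m$ and the claimed main term are $O(\delta^2e^{-|\xi|/4})$.

Now suppose $|\xi|\le\delta^{-1/10}$, so that $m\sim m_0$. By (18), the region $|\Re\alpha|+|\beta|>\delta^{-1/10}$ contributes $O(\delta^2e^{-|\xi|/2})$.

In the remaining region put $X=1+|\alpha|+|\beta|+|\xi|$. The third and fourth derivatives of $\lambda$ with respect to $(\sqrt L\,\theta,\psi)$ are bounded. So are the first and second derivatives of $\kappa$ near the origin. Taylor's theorem gives
$$m_0\lambda=-\tfrac12Q(\alpha,\beta)+\delta P_3(\alpha,\beta)+O(\delta^2X^4),\qquad\kappa=\delta P_1(\alpha,\beta)+O(\delta^2X^2),$$
where $P_j$ is homogeneous of degree $j$ with bounded coefficients. Using (16) and $\delta X^3=o(1)$, we obtain
$$(m_0/m)^2e^{m\lambda+\kappa}=e^{-Q/2}\bigl(1+\delta P_*+O(\delta^2X^6)\bigr),$$
where
$$P_*=P_1+P_3-\frac{\sqrt L}{\mu}\,\xi\,\Bigl(2+\frac Q2\Bigr).$$
The polynomial $P_*$ is odd under $(\alpha,\beta,\xi)\mapsto-(\alpha,\beta,\xi)$.

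Since $|e^{\mathrm i\xi\alpha}|=e^{-|\xi|}$, the error term integrates to $O(\delta^2(1+|\xi|)^6e^{-|\xi|})$. Extend the main integral to the full lines, at a cost of $O(\delta^2e^{-|\xi|/2})$, and shift $\alpha$ to the real axis. The resulting Gaussian integral has the stated form. The polynomial $P$ is odd because $P_*$ is. ∎

We now sum over $m$. The numbers $\xi_m$ have spacing of order $1/\sigma=O(1)$, so the errors sum to $O(\delta^2\sigma)$. The Gaussian terms sum to $\sqrt{2\pi}\,\sigma\,\Theta(m_0,\sigma^2)$.

For the terms containing $P$, use Poisson summation. The zero frequency vanishes because $P$ is odd, so
$$\Bigl|\sum_mP(\xi_m)\,e^{-(m-m_0)^2/(2\sigma^2)}\Bigr|\le C\sigma\sum_{j\ge1}(1+j\sigma)^3e^{-2\pi^2j^2\sigma^2}=O(\sigma e^{-2\sigma^2}).$$
Substituting in (17) and using $m_0=(\nu/\mu)(1+O(\delta^2))$, we obtain
$$h(n,t,k)=\mathcal M\cdot\bigl(\Theta(m_0,\sigma^2)+O(\delta e^{-2\sigma^2}+\delta^2)\bigr),\qquad\mathcal M=\frac{ZK(\rho,\tau)\,\mu^{3/2}}{\sqrt{2\pi q_{22}}}\,\nu^{-5/2}\rho^{-\nu}.\tag{19}$$
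Since $\sigma\ge c$, the factor $\Theta(m_0,\sigma^2)$ lies between two positive constants.

### 4.3. Graphs of smaller tree-width

**Lemma 11.** $g(n,t,k)-h(n,t,k)=O(0.9^\nu\mathcal M)$.

*Proof.* Every graph counted has minimum degree at least $k$ and a simplicial vertex, hence tree-width at least $k$. For $k\le s=t-j<t$ put
$$E_j=h(n,s,k)\,\rho^\nu\,t!/n!.$$
We have $\mathcal M\ge c\,t^{-2}\nu^{-5/2}\rho^{-\nu}n!/t!$ and $t^2\nu^{5/2}=e^{o(\nu)}$. So it suffices to prove $\sum_jE_j=O(0.8^\nu)$.

First let $j\ge2\log_2(3\ell)$. Lemma 7, with $D_s\le2^{-j}D$ and $e\rho D\le3\ell$, gives
$$E_j\le e^2(etD)^{j-1}(3\ell\,2^{-j})^\nu\le(D^22^{-\nu/2})^j.$$
These terms sum to $O(0.8^\nu)$, because $\ell=o(\nu)$.

For smaller $j$, root at an $(s+1)$-clique to get
$$h(n,s,k)\le\frac{n!}{(s+1)!}\,[x^{\nu+j-1}]F_{s+1}(x,0).$$
At $u=0$ we have $Y=0$ and $A_i=a_i(x,0)$. Lemma 9 then gives $F_{s+1}(R,0)\le e^{N_0R+\eta}\le D^2$. Hence
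$$E_j\le D^2(t/R)^{j-1}(\rho/R)^\nu\le D^{2j}\,0.7^\nu.$$
Here $D^{2j}=e^{O(\ell\ln\ell)}=e^{o(\nu)}$, so these terms also sum to $O(0.8^\nu)$. ∎

### 4.4. Conclusion

By Lemma 11, (19) holds with $g$ in place of $h$. Fix $t$ and $k$, let $n\to\infty$, and compare with (1). This shows that
$$\gamma_{t,k}=1/\rho,\qquad c_{t,k}=\frac{K(\rho,\tau)\,\mu^{3/2}\rho^t}{t\,(t+1)!\,\sqrt{2\pi q_{22}}}.$$
Thus $\mathcal M=c_{t,k}\,\nu^{-5/2}\gamma_{t,k}^n\,n!$. By (13) and (14),
$$K(\rho,\tau)=(1+1/t)\,e^{1/t+LN_0/N}\bigl(1+O(\eta)\bigr).$$
This proves the uniform statements of Theorem 2. For fixed $k$ we have $N\sim2^t$, and the last statement follows from $L=\ln z-\ln\ln z+o(1)$ with $z=N/(et)$.

Theorem 1(a) follows from (19), because
$$\Theta(m_0,\sigma^2)=1+O(e^{-2\sigma^2}),\qquad2\sigma^2\ge\nu/\ell^2,\qquad\delta^2=O(\ell/\nu).$$
For its special case, $t\le\sqrt n$ implies $\nu\ge n/2$. Together with $\ell\le t\ln2$, this gives $\nu/\ell^2\ge n/t^2\ge1$.

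Under the hypotheses of Theorem 1(b), we have $\sigma^2\to b$ and $\delta\to0$. Moreover, (14) gives $m_0=(\nu-LN_0/N)/(L+1)+O(\eta)$. So (b) also follows from (19). ∎

## 5. Proof of Theorem 3

### Part (a)

For $k=t$ every graph counted is a $t$-tree. So we may assume that $k<t$, that $t$ is large, and that $\nu^2\eta\le1$; otherwise the claim is trivial. By (6), $h_m=0$ for $m>\nu$. For $1\le m\le\nu$ define
$$U_m(r)=(et)^m\,r^{m-\nu}\,e^{(N_0+mN)r},\qquad r_m=\frac{\nu-m}{N_0+mN},$$
with $U_\nu(0)=(et)^\nu$.

On the torus $|x|=r\le R$, $|y|=1$, (13) gives $K\phi^m=\hat K\hat\phi^m(1+O(m\eta))$. By (6), (7) and Cauchy's inequality,
$$|h_m-\hat h_m|\le C\eta\,Z\,U_m(r)/m\qquad(0<r\le R).\tag{20}$$
For $m=\nu$ this extends to $r=0$ by continuity.

Stirling's formula in (3) gives $\hat h_m\ge cZ\,m^{-5/2}\nu^{-1/2}U_m(r_m)$. Hence
$$Z\,U_m(r_m)/m\le C\nu^2\hat h_m.\tag{21}$$

The numbers $r_m$ decrease to $r_\nu=0$. Let $m_1$ be the least $m$ with $r_m\le R$. For $m\ge m_1$, (20) and (21) give
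$$|h_m-\hat h_m|\le C\eta\nu^2\hat h_m.$$

It remains to treat $m<m_1$, so suppose $m_1\ge2$. Put
$$J=N_0+m_1N\ge2N,\qquad d=\nu-m_1,\qquad w=JR-d\ge0.$$
Minimality of $m_1$ gives $d+1>(J-N)R$. Therefore $d>NR-1$ and $w<NR+1$, where $NR=\frac32\ell$. In particular $w/d\le1+o(1)$. The function $1-\ln(1+z)/z$ is increasing, so
$$\ln\frac{U_{m_1}(R)}{U_{m_1}(r_{m_1})}=w-d\ln\Bigl(1+\frac wd\Bigr)\le\bigl(\tfrac32(1-\ln2)+o(1)\bigr)\ell\le\frac\ell2.$$
The last step uses $\frac32(1-\ln2)<0.47$.

On the other hand, $U_{m+1}(R)/U_m(R)=etRe^{NR}\ge D^{1/2}$. Summing a geometric series gives
$$\sum_{m<m_1}\frac{U_m(R)}m\le\frac{C\,U_{m_1}(R)}{D^{1/2}\,m_1}\le\frac{C\,U_{m_1}(r_{m_1})}{m_1}.$$
By (20) with $r=R$, and by (21),
$$\sum_{m<m_1}|h_m-\hat h_m|\le C\eta\nu^2\hat h_{m_1}.$$
Altogether $h(n,t,k)=\hat h(n,t,k)\bigl(1+O(\nu^2\eta)\bigr)$, which proves (a).

### Part (b)

The formula is exact for $k=t$, so let $k<t$. The hypothesis forces $D\to\infty$, and hence $t\to\infty$. The sum in (b) lies between $\hat h(n,t,k)$ and $g(n,t,k)$. If $\nu\ge\ell^2$, then (19), Lemma 11 and part (a) give $g\sim h\sim\hat h$, and we are done.

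Suppose $\nu<\ell^2$. Put $r=t-k$ and $M=n-k$. Since $2^r\le D$, we have $M\le2\ell^2$. Call $s\in[k,t]$ *good* if $D_s\ge\ell^{30}$, and *bad* otherwise.

For good $s$, part (a) shows that all but a proportion $O(\ell^{-2})$ of the graphs of tree-width $s$ are crowned $s$-trees. So it suffices to show that the bad $s$ contribute $o(g(n,t,k))$.

If some $s$ is bad, then $k+1=D_k<\ell^{30}$, and so $\ln n=O(\ln\ell)$. Lemma 7 then gives
$$\sum_{s\text{ bad}}h(n,s,k)\le Me^2(en\ell^{30})^M=e^{O(M\ln\ell)}.$$
On the other hand, $D\le(t+1)^{r+1}\le n^{r+1}$, so $r\ge c\ell/\ln\ell$. The lower bound of Lemma 7, with $s=k+\lfloor r/2\rfloor$, gives
$$g(n,t,k)\ge2^{\lfloor r/2\rfloor M/2}\ge e^{c'M\ell/\ln\ell}.$$
Hence the bad $s$ are negligible. ∎

## 6. Proof of Corollary 4

Put $\alpha'=\min(\alpha,1/2)$. By Lemma 7,
$$h(n,s,k)\le2^{s(n-s)+O(n\ln n)},\qquad g(n,t,k)\ge\max_{k\le s\le t}2^{s(n-s)-kn}.$$
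So with high probability the tree-width is $s=(\alpha'+o(1))n$. By Theorem 3(a), the graph is then a crowned $s$-tree with high probability.

For such $s$, the corresponding values of $N$ and $N_0$ are both $2^s(1+O(n^{-2}))$. Hence, uniformly in $1\le j\le n-s$,
$$\hat h_j(n,s,k)\sim\frac{n!\,(sj+1)^{j-2}}{s!\,j!\,(n-s-j)!}\bigl((j+1)2^s\bigr)^{n-s-j}.\tag{22}$$
It follows that, for $j<n-s$,
$$\frac{\hat h_{j+1}(n,s,k)}{\hat h_j(n,s,k)}=e^{O(\ln n)}\,2^{-s}\Bigl(\frac{j+2}{j+1}\Bigr)^{n-s-j}.$$
For fixed $j$, this ratio is exponentially large if $\alpha'<\alpha_j$ and exponentially small if $\alpha'>\alpha_j$. Its last factor decreases with $j$. As $\alpha_1<1/2$, the single term $j=m$ dominates the sum over $j$. So with high probability there are exactly $m$ maximum cliques.

At $j=m$, increasing $s$ by one multiplies (22) by $2^{n-2s+O(\ln n)}$. If $\alpha<1/2$, the term $s=t$ therefore dominates. This gives the stated formula for $g(n,t,k)$.

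If $m=1$, the core is a clique and the graph is split. If $m\ge2$, the core has two nonadjacent vertices $a$ and $b$. Each lies in at least a proportion $1/(m+1)-o(1)$ of the admissible cliques. Given the core, the linearly many added vertices choose their neighbourhoods independently and uniformly among these cliques. So with high probability some added vertex $a'$ is adjacent to $a$, and some added vertex $b'$ is adjacent to $b$. Their neighbourhoods are cliques, so $aa'$ and $bb'$ form an induced matching. A split graph has no induced matching of size two. ∎

## References

1. L. W. Beineke and R. E. Pippert, The number of labeled $k$-dimensional trees, *J. Combin. Theory* 6 (1969), 200–205.
2. E. A. Bender, L. B. Richmond and N. C. Wormald, Almost all chordal graphs split, *J. Austral. Math. Soc. Ser. A* 38 (1985), 214–221.
3. J. Castellví, M. Drmota, M. Noy and C. Requilé, Chordal graphs with bounded tree-width, *Adv. in Appl. Math.* 157 (2024), 102700; arXiv:2301.00194.
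4. J. Castellví and B. Stufler, Limits of chordal graphs with bounded tree-width, arXiv:2310.20423.
5. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
6. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
7. Ú. Hébert-Johnson, D. Lokshtanov and E. Vigoda, Counting and sampling labeled chordal graphs in polynomial time, *ESA 2023*; arXiv:2308.09703.
8. T. A. McKee, How chordal graphs work, *Bull. Inst. Combin. Appl.* 9 (1993), 27–39.
9. J. W. Moon, The number of labeled $k$-trees, *J. Combin. Theory* 6 (1969), 196–199.
10. N. C. Wormald, Counting labelled chordal graphs, *Graphs Combin.* 1 (1985), 193–200.
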